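# A short proof of the exact decay of the Airy₁ persistence probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrari and Liu determined the exact exponential decay of the probability that the Airy₁ process stays below a level $c\ge 3/2$ on a long interval $[0,L]$. We give a short proof that works for every $c>0$ and has a smaller error term. A Laplace transform turns the Quastel–Remenik kernel into a divided difference whose $L$-derivative has rank one. A scalar Wiener–Hopf factorization then gives the exponent.

## 1. Introduction

Let $\mathcal A_1$ be the Airy₁ process. For $c>0$ put

$$
P(L)=\mathbb P\big(\mathcal A_1(s)\le c\ \text{ for all } s\in[0,L]\big),
\qquad
\kappa(c)=-2\sum_{n\ge1}n^{-5/3}\operatorname{Ai}'(2n^{2/3}c).
$$

**Previous results.** Quastel and Remenik [QR] expressed $P(L)$ as a Fredholm determinant, and Ferrari and Frings [FF] used this to compute its decay rate numerically. The main theorem of Ferrari and Liu [FL, Theorem 1.1] is

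$$
P(L)=Ce^{-\kappa(c)L+O(e^{-L})}\qquad\text{for } c\ge 3/2 .
$$

Their proof expands the logarithm of the determinant in traces and splits the kernel into seven pieces. It then estimates the resulting $7^n$ words of length $n$ through a long series of case-by-case inductions. To my knowledge this is the only previous proof. Prolhac [P] relates $\kappa$ to periodic TASEP, and Chen and Pu [CP] study the regime $c\to\infty$; neither reproves the theorem.

**Theorem.** *Let $c>0$. There is a constant $C=C(c)\in(0,\infty)$ such that, for every $\delta\in(0,6c)$,*

$$
P(L)=C\exp\big(-\kappa(c)L+O(e^{-\delta L})\big)\qquad\text{as } L\to\infty .
$$

Taking $c\ge3/2$ and $\delta=1$ gives the theorem of Ferrari and Liu. Their conjecture for negative $c$ is not addressed here.

**What is new.** Besides the range $c>0$ and the error rate, the new ingredient is an exact formula for $P(L)$ (Proposition 1). It reduces $(\log P)'(L)$ to one scalar integral equation, which we treat using Cauchy's and Liouville's theorems (Proposition 2). No asymptotics of traces are needed, and no result of [FL] is used.

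The method for the second step is classical. Our kernel is integrable in the sense of [IIKS] and is close to the generalized sine kernel of [KKMST, Sl]. The theorem thus becomes a formula of Kac–Akhiezer type [K]. Section 4 is an elementary form of the Wiener–Hopf technique [N], in the spirit of Deift's proof of the Szegő theorem [D]. We need no theorem from these works.

**What is assumed.** Let $p(r)=(4\pi L)^{-1/2}e^{-r^2/4L}$, and let

$$
B_0(x,y)=\operatorname{Ai}(x+y),\qquad E(x,y)=e^{-2L^3/3-L(x+y)}\operatorname{Ai}(x+y+L^2).
$$

Let $\Lambda(x,z)$ be $p(x-z)$ times the probability that a Brownian bridge from $x$ to $z$, of duration $L$ and diffusion coefficient 2, stays below $c$. Like [FL], we start from [QR, Theorem 4 and Proposition 1.2]:

$$
P(L)=\det(I-B_0+\Lambda E)_{L^2(\mathbb R)},
\qquad
B_0(x,y)=\int_{\mathbb R}p(x-z)E(z,y)\,dz. \tag{1}
$$

The determinant is the Fredholm series of the kernel [QR, Remark 1.1].

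We also use the following textbook facts (see [Si] for trace-class determinants). An operator with a Schwartz kernel is trace class, and its determinant equals its Fredholm series. If $T$ is trace class and $I-T$ is injective, then $I-T$ is invertible and $\det(I-T)\ne0$. If moreover $T$ is $C^1$ in trace norm in a parameter, then Jacobi's formula $(\log\det(I-T))'=-\operatorname{tr}((I-T)^{-1}T')$ holds.

## 2. Notation

Fix $c>0$ and $\delta\in(0,6c)$. Choose

$$
0<a'<a<b<b'<6c\qquad\text{with}\qquad b-a=\delta .
$$

Let $S$ be the strip $a'<\operatorname{Re}\lambda<b'$, and let $\ell_s=s+i\mathbb R$, oriented upwards. Square roots and logarithms are principal. The letter $M$ denotes constants that do not depend on $L$ and may change from line to line.

Call $F$ *admissible* if it is analytic in $S$ and is $O(|\lambda|^{-2})$ on every closed substrip. For such $F$, the integral

$$
\langle F\rangle=\int_{\ell_s}F(\lambda)\,\frac{d\lambda}{2\pi i}
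$$

does not depend on $s\in(a',b')$.

**The symbol.** Put

$$
f(\lambda)=\exp\big(\tfrac13\lambda^{3/2}-2c\lambda^{1/2}\big),
\qquad\text{so that}\qquad
\log|f(\lambda)|=-\tfrac13\operatorname{Re}\sqrt\lambda\;\big(|\lambda|-2\operatorname{Re}\lambda+6c\big).
$$

On $S$ we have $\operatorname{Re}\sqrt\lambda\ge\sqrt{|\lambda|/2}$, and the last bracket is at least $\max(6c-b',\,|\lambda|-2b')$. Hence

$$
\sup_S|f|<1,\qquad |f(\lambda)|\le Me^{-|\lambda|^{3/2}/5}\quad(\lambda\in S). \tag{2}
$$

The map $w=\sqrt\lambda$ sends $\ell_a$ to a contour $\Gamma$ from $e^{-i\pi/4}\infty$ to $e^{i\pi/4}\infty$, and $\operatorname{Ai}(x)=\int_\Gamma e^{w^3/3-xw}\frac{dw}{2\pi i}$. Rescaling $w$ by $n^{-1/3}$ gives

$$
\langle f^n\rangle=\int_\Gamma 2w\,e^{n(w^3/3-2cw)}\frac{dw}{2\pi i}=-2n^{-2/3}\operatorname{Ai}'(2n^{2/3}c).
$$

By (2) we may divide by $n$ and sum under the integral. This gives the integral form of the exponent (compare [FL, Section 4]):

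$$
\kappa(c)=\langle-\log(1-f)\rangle. \tag{3}
$$

**The functions depending on $L$.** Let $h(r)=-2p'(r)=(r/L)\,p(r)$. For $\lambda,\mu\in S$ define

$$
\theta(\lambda)=\int_0^\infty h(r)e^{r\sqrt\lambda}\,dr,\qquad
k(\lambda)=\frac{f(\lambda)}{2\sqrt\lambda\,e^{L\lambda}},\qquad
H(\mu,\lambda)=\frac{\theta(\mu)-\theta(\lambda)}{\mu-\lambda}.
$$

The singularity of $H$ on the diagonal is removable, so $H$ is analytic on $S\times S$.

The function $h$ is odd, and $\int_{\mathbb R}h(r)e^{wr}dr=2we^{Lw^2}$. Therefore

$$
\big|\theta(\lambda)-2\sqrt\lambda\,e^{L\lambda}\big|
=\Big|\int_0^\infty h(r)e^{-r\sqrt\lambda}\,dr\Big|\le 2p(0)=(\pi L)^{-1/2}. \tag{4}
$$

Since $\partial_Lh=h''$ and $h(0)=0$, two integrations by parts give

$$
\partial_L\theta(\lambda)=\lambda\theta(\lambda)-h'(0). \tag{5}
$$

## 3. An exact formula

On $\mathcal H=L^2(\ell_a,|f(\lambda)|\,|d\lambda|)$ define

$$
(Tu)(\mu)=\int_{\ell_a}H(\mu,\lambda)\,k(\lambda)\,u(\lambda)\,\frac{d\lambda}{2\pi i}.
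$$

**Proposition 1.** *For every $L>0$, the operator $T$ is trace class and $P(L)=\det(I-T)$. If $I-T$ is injective, then $P(L)>0$ and*

$$
\frac{d}{dL}\log P(L)=-\int_{\ell_a}k(\lambda)u(\lambda)\,\frac{d\lambda}{2\pi i},
\qquad u=(I-T)^{-1}\theta. \tag{6}
$$

*Proof.* **Step 1: the kernel.** Shift all space variables in (1) by $c$. Then $P(L)=\det(I-K)$, where

$$
K(x,y)=\int_{\mathbb R}q(x,z)\,E(z+c,y+c)\,dz,\qquad q(x,z)=p(x-z)-\Lambda(x+c,z+c).
$$

Translating the variable in the Airy integral by $L$ gives

$$
E(z+c,y+c)=\int_\Gamma e^{w^3/3-Lw^2-(z+y+2c)w}\frac{dw}{2\pi i}
=\int_{\ell_a}k(\lambda)\,e^{-(z+y)\sqrt\lambda}\,\frac{d\lambda}{2\pi i}. \tag{7}
$$

By the reflection principle, $q(x,z)=p(x+z)$ if $x,z\le0$, and $q(x,z)=p(x-z)$ otherwise. Both cases are covered by

$$
q(x,z)=p\big(2\max(0,x,z)-x-z\big)=\int_{\max(0,x,z)}^\infty h(2m-x-z)\,dm .
$$

**Step 2: the Laplace transform of $q$.** Let $v=\sqrt\mu$ and $w=\sqrt\lambda$ with $\mu,\lambda\in S$. Substitute $x=m-\xi$ and $z=m-\eta$, so that $(m,\xi,\eta)$ ranges over $(0,\infty)^3$. We get

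$$
\begin{aligned}
\iint_{\mathbb R^2}e^{-vx}q(x,z)e^{-wz}\,dx\,dz
&=\frac1{v+w}\int_0^\infty\!\!\int_0^\infty h(\xi+\eta)\,e^{v\xi+w\eta}\,d\xi\,d\eta\\
&=\frac1{v+w}\int_0^\infty h(r)\,\frac{e^{vr}-e^{wr}}{v-w}\,dr
=H(\mu,\lambda).
\end{aligned} \tag{8}
$$

The same substitution proves absolute convergence. With $t=\max(|v|,|w|)$,

$$
\iint_{\mathbb R^2}\big|e^{-vx}q(x,z)e^{-wz}\big|\,dx\,dz
\le M\int_{\mathbb R}rh(r)e^{tr}dr
=M(2+4Lt^2)e^{Lt^2}
\le 2Me^{3L(|\mu|+|\lambda|)}. \tag{9}
$$

**Step 3: the determinant.** Insert (7) into a cyclic integral of $K$, and integrate out each pair $(x_j,z_j)$ using (8). With indices taken modulo $n$,

$$
\int_{\mathbb R^n}\prod_{j=1}^nK(x_j,x_{j+1})\,dx_j
=\int_{\ell_a^n}\prod_{j=1}^nH(\lambda_{j-1},\lambda_j)\,k(\lambda_j)\,\frac{d\lambda_j}{2\pi i}.
$$

Fubini's theorem applies because the decay in (2) dominates the growth in (9). By the cycle decomposition of permutations, each term of a Fredholm series is a universal polynomial in the cyclic integrals. So $K$ and $T$ have the same Fredholm series.

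Let $f_1=\exp(\frac16\lambda^{3/2}-c\lambda^{1/2})$, a square root of $f$. Multiplication by $f_1$ is unitary from $\mathcal H$ to $L^2(\ell_a)$, and it turns the kernel of $T$ into $f_1(\mu)H(\mu,\lambda)k(\lambda)/f_1(\lambda)$. This kernel is analytic on $S\times S$, and by (2) and (9) it decays faster than any power. By Cauchy's estimates it is a Schwartz function on $\ell_a\times\ell_a$. Hence $T$ is trace class and $P(L)=\det(I-T)$.

**Step 4: the derivative.** By (5) and $\partial_Lk=-\lambda k$,

$$
\partial_L\big[H(\mu,\lambda)k(\lambda)\big]
=\frac{\mu\theta(\mu)-\lambda\theta(\lambda)-\lambda\big(\theta(\mu)-\theta(\lambda)\big)}{\mu-\lambda}\,k(\lambda)
=\theta(\mu)\,k(\lambda).
$$

This kernel has rank one. The factors $f_1\theta$ and $k/f_1$ depend continuously on $L$ in $L^2(\ell_a)$, so $T$ is $C^1$ in trace norm. If $I-T$ is injective, the probability $P(L)=\det(I-T)$ is nonzero, and Jacobi's formula gives (6). ∎

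## 4. The integral equation

For admissible $F$ define the Cauchy integrals

$$
F_+(\mu)=\int_{\ell_s}\frac{F(\lambda)}{\mu-\lambda}\,\frac{d\lambda}{2\pi i}\quad(s<\operatorname{Re}\mu),
\qquad
F_-(\mu)=\int_{\ell_s}\frac{F(\lambda)}{\lambda-\mu}\,\frac{d\lambda}{2\pi i}\quad(s>\operatorname{Re}\mu),
$$

where $s\in(a',b')$ is otherwise arbitrary. They are analytic for $\operatorname{Re}\mu>a'$ and $\operatorname{Re}\mu<b'$ respectively, and they are bounded on closed substrips of $S$. Write $\|G\|_s=\sup_{\ell_s}|G|$. We use three facts.

**(A)** By Cauchy's formula, $F=F_++F_-$ on $S$. The part $F_+$ is analytic and vanishes at infinity in $\operatorname{Re}\mu\ge a$, and the same holds for $F_-$ in $\operatorname{Re}\mu\le b$. By Liouville's theorem, this is the only decomposition of $F$ with these properties.

**(B)** The lines $\ell_a$ and $\ell_b$ are at distance $\delta$, so

$$
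\|F_-\|_a\le\frac1{2\pi\delta}\int_{\ell_b}|F|\,|d\lambda|,\qquad
\|F_+\|_b\le\frac1{2\pi\delta}\int_{\ell_a}|F|\,|d\lambda| .
$$

**(C)** By dominated convergence, $|\mu|\,F_-(\mu)\to\langle F\rangle$ as $\mu\to-\infty$ along the real axis.

**Proposition 2.** *For all large $L$, the operator $I-T$ is injective, and $u=(I-T)^{-1}\theta$ satisfies*

$$
\int_{\ell_a}k(\lambda)u(\lambda)\,\frac{d\lambda}{2\pi i}=\kappa(c)+O(e^{-\delta L}).
$$

*Proof.* **Step 1: factorization.** Put $g=k\theta$. For $L\ge1$, (4) gives

$$
|g-f|\le|k|\le Me^{-L\operatorname{Re}\lambda}|f|,\qquad
|\theta|\le M|\lambda|^{1/2}e^{L\operatorname{Re}\lambda}\qquad\text{on } S. \tag{10}
$$

Together with (2), this yields

$$
\int_{\ell_b}|k|\,|d\lambda|\le Me^{-bL},\qquad \int_{\ell_a}|g\theta|\,|d\lambda|\le Me^{aL}. \tag{11}
$$

By (2) and (10), there is $\gamma<1$ such that $|f|,|g|\le\gamma$ on $S$ for all large $L$. So $\varphi=-\log(1-g)$ is admissible, $|\varphi|\le M|f|$, and

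$$
1-g=e^{-\varphi_+}e^{-\varphi_-}.
$$

Computing $\varphi_\pm$ on fixed lines in $S$ outside the strip $a\le\operatorname{Re}\lambda\le b$ shows that $|\varphi_\pm|\le M$ on that strip. Also $|\varphi+\log(1-f)|\le|k|/(1-\gamma)$ by (10). Integrating this over $\ell_b$ and using (3) and (11), we obtain

$$
\langle\varphi\rangle=\kappa(c)+O(e^{-bL}). \tag{12}
$$

**Step 2: two coupled equations.** We treat the homogeneous and inhomogeneous equations together. Let $\varepsilon\in\{0,1\}$, and suppose that $u\in\mathcal H$ satisfies

$$
u=\varepsilon\theta+Tu .
$$

By (2), (9) and Cauchy–Schwarz, the right side extends $u$ analytically to $S$, with at most exponential growth. Hence $\rho=ku$ and $\theta\rho=gu$ are admissible. Put

$$
X=\varepsilon-\rho_-,\qquad Y=(\theta\rho)_+ .
$$

For $\mu\in S$, move the line of integration in $(Tu)(\mu)$ to the left of $\mu$, and separate the two terms of $H$. This gives $Tu=\theta\rho_+-(\theta\rho)_+$. Since $\theta\rho_++\theta\rho_-=(\theta\rho)_++(\theta\rho)_-$, we obtain two expressions for $u$:

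$$
u=\theta\,(\varepsilon+\rho_+)-Y,\qquad u=\theta X+(\theta\rho)_- . \tag{13}
$$

Multiply the first by $k$ and use $ku=\rho_++\rho_-$. Multiply the second by $g$ and use $gu=Y+(\theta\rho)_-$. The results are

$$
X-(1-g)(\varepsilon+\rho_+)=kY,\qquad Y+(1-g)(\theta\rho)_-=g\theta X. \tag{14}
$$

Multiplying these by $e^{\varphi_-}$ and $e^{\varphi_+}$ respectively gives

$$
\begin{aligned}
\big[\varepsilon-e^{-\varphi_+}(\varepsilon+\rho_+)\big]+\big[e^{\varphi_-}X-\varepsilon\big]&=e^{\varphi_-}kY,\\
\big[e^{\varphi_+}Y\big]+\big[e^{-\varphi_-}(\theta\rho)_-\big]&=e^{\varphi_+}g\theta X .
\end{aligned}
$$

Both right sides are admissible. In each line, the first bracket is analytic and vanishes at infinity in $\operatorname{Re}\mu\ge a$, and the second has these properties in $\operatorname{Re}\mu\le b$. By the uniqueness in (A),

$$
e^{\varphi_-}X=\varepsilon+\big(e^{\varphi_-}kY\big)_-,\qquad
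e^{\varphi_+}Y=\big(e^{\varphi_+}g\theta X\big)_+ . \tag{15}
$$

**Step 3: the coupling is weak.** The norms $\|X\|_a$ and $\|Y\|_b$ are finite. Apply (B) to (15), using (11) and $|\varphi_\pm|\le M$:

$$
\|X\|_a\le M\big(\varepsilon+e^{-bL}\|Y\|_b\big),\qquad \|Y\|_b\le Me^{aL}\|X\|_a .
$$

Once $L$ is so large that $M^2e^{-\delta L}\le\frac12$, these inequalities imply

$$
\|X\|_a\le2M\varepsilon,\qquad \|Y\|_b\le2M^2\varepsilon\,e^{aL}. \tag{16}
$$

Take $\varepsilon=0$. Then $X$ and $Y$ each vanish on a line, hence on all of $S$. The first equation in (14) gives $\rho_+=0$, and then (13) gives $u=0$. So $I-T$ is injective, and therefore invertible.

Now take $\varepsilon=1$ and $u=(I-T)^{-1}\theta$. The first equation in (15) reads

$$
e^{\varphi_-}(1-\rho_-)-1=\big(e^{\varphi_-}kY\big)_- .
$$

Keep $L$ fixed, multiply by $|\mu|$, and let $\mu\to-\infty$. By (C),

$$
\langle\varphi\rangle-\langle\rho\rangle=\big\langle e^{\varphi_-}kY\big\rangle .
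$$

Compute the right side on $\ell_b$. By (11) and (16) it is $O(e^{-bL}e^{aL})=O(e^{-\delta L})$. Since $b>\delta$, (12) now gives $\langle ku\rangle=\langle\rho\rangle=\kappa(c)+O(e^{-\delta L})$. ∎

## 5. Proof of the theorem

By Propositions 1 and 2, for all large $L$ we have $P(L)>0$ and

$$
\frac{d}{dL}\big(\log P(L)+\kappa(c)L\big)=O(e^{-\delta L}).
$$

The right side is integrable at infinity. So $\log P(L)+\kappa(c)L$ has a finite limit, which we call $\log C$ and which does not involve $\delta$. Integrating from $L$ to $\infty$ gives

$$
\log P(L)=\log C-\kappa(c)L+O(e^{-\delta L}).\qquad∎
$$

**Remark.** For a fixed strip $S$, the constants $M$ and $\gamma$ and the threshold for $L$ depend on $c$ only through the bounds (2). These bounds persist when $c$ increases, because $|f|$ decreases. The error term is therefore uniform in $c\ge c_0$ whenever $0<\delta<6c_0$. In particular, on the Ferrari–Liu range $c\ge3/2$ it is $O(e^{-\delta L})$ uniformly in $c$, for every $\delta<9$.
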